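\documentclass[a4paper,11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bR}{\mathbf R}
\newcommand{\one}{\mathbf 1}
\newcommand{\cE}{\mathcal E^{\rm M}}
\newcommand{\EM}{E^{\rm M}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\fS}{\mathfrak S}
\newcommand{\jap}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}

\title{A short proof of the eigenvalue asymptotics\\ of M\"uller minimizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Frank, Meng, Nam and Siedentop found that the eigenvalues of a minimizer $\gamma$ of the M\"uller functional decay like a constant times $k^{-8/3}$. We give a short proof of this law under weaker assumptions, which cover every atom or molecule with $N<Z$. The proof uses no Jastrow factor, no Besov space and no theorem on the spectral asymptotics of integral operators. We also correct the constant: it is determined by the diagonal of $\gamma^{1/2}$, and is strictly larger than the expression in terms of the density of $\gamma$ stated in their paper.
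\end{abstract}

\section{Introduction and main result}

In M\"uller theory \cite{Mu}, a state of $N$ electrons with $q$ spin states is an operator $0\le\gamma\le1$ on $L^2(\R^3:\C^q)$ with trace $N$ and finite kinetic energy. Any real $N>0$ is allowed. Given nuclei of charges $Z_1,\dots,Z_K>0$ at $\bR_1,\dots,\bR_K$, put $V(x)=\sum_jZ_j|x-\bR_j|^{-1}$ and $Z=\sum_jZ_j$. The energy of $\gamma$ is
\[
\cE(\gamma)=\tr\big((-\tfrac12\Delta-V)\gamma\big)+\frac12\iint\frac{\rho_\gamma(x)\rho_\gamma(y)}{|x-y|}\,dx\,dy-X(\gamma^{1/2}),
\]
where $\rho_\gamma$ is the density of $\gamma$ and
\[
X(\gamma^{1/2})=\frac12\iint\frac{|\gamma^{1/2}(x,y)|^2}{|x-y|}\,dx\,dy .
\]
Here $|\cdot|$ is the Hilbert--Schmidt norm on $q\times q$ matrices. We write $\EM(N)$ for the infimum of $\cE$ over all states of trace $N$.

Frank, Lieb, Seiringer and Siedentop \cite{FLSS} proved that minimizers exist for $N\le Z$ and have infinite rank. It is therefore natural to ask how fast their eigenvalues decay. For the density matrix of a Schr\"odinger eigenfunction, Sobolev \cite{So} proved a $k^{-8/3}$ law; see \cite{CP} for earlier work in quantum chemistry and \cite{FS} for recent extensions. Frank, Meng, Nam and Siedentop \cite{FMNS} then obtained the same exponent in M\"uller theory. Our purpose is to simplify their proof.

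Let $\gamma$ be a minimizer, with non-zero eigenvalues $\lambda_1\ge\lambda_2\ge\cdots$ and orthonormal eigenfunctions $\psi_j$. We set
\[
\rho=\rho_\gamma=\sum_j\lambda_j|\psi_j|^2,\qquad U=\rho*|\cdot|^{-1},\qquad k_\gamma=-\tfrac12\Delta-V+U .
\]
The kernel of $\gamma^{1/2}$ and its diagonal are the matrix-valued functions
\begin{equation}\label{eq:a}
\Phi(x,y)=\sum_j\lambda_j^{1/2}\psi_j(x)\psi_j(y)^*,\qquad a(x)=\sum_j\lambda_j^{1/2}\psi_j(x)\psi_j(x)^*\ge0 .
\end{equation}

\begin{theorem}[Eigenvalue asymptotics]\label{th:main}
Let $\gamma$ be a minimizer for $\EM(N)$. Assume one of the following:
\begin{itemize}
\item[\rm(a)] $k_\gamma$, acting in $L^2(\R^3:\C^q)$, has at least $N$ eigenvalues below $-1/8$, counted with multiplicity;
\item[\rm(b)] $N<Z$.
\end{itemize}
Then
\begin{equation}\label{eq:main}
\lim_{k\to\infty}k\lambda_k^{3/8}=A_*:=\frac{\sqrt2}{3\pi^{5/4}}\int_{\R^3}\tr_{\C^q}\big[a(x)^{3/4}\big]\,dx,
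\end{equation}
and
\begin{equation}\label{eq:strict}
0<\int_{\R^3}\rho^{3/4}\,dx<\int_{\R^3}\tr_{\C^q}\big[a^{3/4}\big]\,dx<\infty .
\end{equation}
\end{theorem}

This covers all cases of \cite[Theorem 1.1]{FMNS}. The hypothesis there is that $N\le Z$ and that $k_\gamma$ has $N$ eigenvalues below $-1/2$ in $L^2(\R^3:\C)$, which implies (a). The atomic case treated there, $N\le Z-C_0Z^{1/3}$ with $Z$ large, falls under (b). We do not treat $N=Z$ without a spectral assumption.

\emph{The constant in \eqref{eq:main} differs from the one printed in \cite{FMNS}}, which has $\int\rho^{3/4}$ in place of $\int\tr_{\C^q}[a^{3/4}]$. By \eqref{eq:strict}, the printed formula fails for every minimizer to which it is meant to apply, so it has to be corrected. The discrepancy arises in Step 3 of \cite[Section 6.2]{FMNS}, where $\tr_{\C^q}\Phi(x,x)$, the density of $\gamma^{1/2}$, is replaced by the density of $\gamma$. In addition, for $q>1$ the power $3/4$ must be taken before the spin trace. For $q=1$ the correction amounts to reading $\rho_{\gamma^{1/2}}$ for $\rho_\gamma$. The exponent $-8/3$ and the positivity of the constant are unaffected.

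Apart from standard inequalities, the proof uses only the following facts from \cite{FLSS}.
\begin{itemize}
\item[(F1)] The map $\gamma\mapsto X(\gamma^{1/2})$ is concave on non-negative operators, and $N\mapsto\EM(N)$ is convex.
\item[(F2)] A minimizer $\gamma$ has infinite rank. Let $\Pi$ be the projection onto $\ker(\gamma-1)$. There are a number $\mu$, the chemical potential, and an operator $\Lambda=\Pi\Lambda\Pi\le0$ such that
\begin{equation}\label{eq:EL}
(H-2\mu)\Phi=2\Lambda(x,y),\qquad H=k_{\gamma,x}+k_{\gamma,y}-|x-y|^{-1}.
\end{equation}
\item[(F3)] The infimum of $\cE(\gamma)+\frac18\tr\gamma$ over states with $\tr\gamma\le Z$ is attained, and only by states of trace $Z$ \cite[Theorems 1 and 2]{FLSS}.
\end{itemize}
The last fact is needed only in case (b). As in \cite{So,FMNS}, the asymptotics will come from the cusp of $\Phi$ on the diagonal, once we control $\Phi$ at infinity. We now describe how we handle these two points.

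\subsection*{The cusps of M\"uller minimizers}

Coulomb eigenfunctions have cusps at the singularities of the potential \cite{Ka}. In \cite{FMNS} the cusps of $\Phi$ are divided out by a Jastrow factor. Sharp Besov regularity is then proved for $\Phi$ and for the quotient, followed by weighted and localized versions. We subtract the cusps instead, and measure the remainder in one variable only. Let $\cH^s=L^2(\R^3_y;H^s(\R^3_x))$.

\begin{theorem}[Cusp decomposition]\label{th:cusp}
For every minimizer we have $\Phi\in H^2(\R^6)$, $\Phi(y,y)=a(y)$ almost everywhere, and
\begin{equation}\label{eq:cusp}
\Phi(x,y)=\tfrac12e^{-|x-y|}a(y)+\sum_{j=1}^KZ_je^{-|x-\bR_j|}\Phi(\bR_j,y)+R(x,y),\qquad R\in\cH^3 .
\end{equation}
\end{theorem}

The first term is the kernel of $4\pi(1-\Delta)^{-2}a$. The nuclear cusps form an operator of finite rank, and the remainder is too smooth to affect \eqref{eq:main}. The proof is one Fourier computation, in the spirit of Kimball's derivation of the $|\xi|^{-8}$ tail of the momentum distribution \cite{Ki}.

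\subsection*{Decay of M\"uller minimizers}

In \cite{FMNS}, exponential decay is proved for $\mu<-1/2$. The argument puts a weight on one variable and controls the other through one-body equations containing an unbounded exchange operator. We run Agmon's argument \cite{Ag} with the same weight on both variables. The positivity of the operator $\gamma^{1/2}$ then controls all error terms, and \eqref{eq:EL} is the only equation needed.

\begin{theorem}[Decay estimate]\label{th:decay}
If $\mu<-1/8$ and $0<\kappa<\sqrt{-1/8-\mu}$, then $e^{2\kappa|x|}\rho\in L^1(\R^3)$.
\end{theorem}

\begin{theorem}[Bound on the chemical potential]\label{th:mu}
Each of the assumptions {\rm(a)} and {\rm(b)} implies $\mu<-1/8$.
\end{theorem}

These three theorems are proved in Sections \ref{sec:cusp}--\ref{sec:mu}. In Section \ref{sec:main} we count the eigenvalues. At this stage \cite{FMNS} invokes two theorems of Birman and Solomyak, on kernels in Besov spaces \cite{BS77} and on homogeneous kernels \cite{BS70}. The operator $(1-\Delta)^{-2}a$ is simple enough that we can prove its Weyl law directly. Assumptions (a) and (b) enter only through the exponential decay of $\rho$.

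\section{Proof of Theorem \ref{th:cusp}: Cusp decomposition}\label{sec:cusp}

Let $\cL=1-\Delta_x-\Delta_y$ and $\jap\xi=(1+|\xi|^2)^{1/2}$. By Plancherel's theorem, $\cL^{-1}$ maps $\cH^1$ into $\cH^3$. The following lemma treats the diagonal ($\theta=1$) and the nuclei ($\theta=0$) at once.

\begin{lemma}\label{lem:cusp}
Let $u\in H^2(\R^6)$, $\theta\in\{0,1\}$ and $z\in\R^3$. Put $d(x,y)=|x-\theta y-z|$ and $b(y)=u(\theta y+z,y)$. Then
\[
\cL^{-1}\Big(\frac{2u}{d}\Big)-\frac{e^{-d}\,b(y)}{1+\theta}\in\cH^3 .
\]
\end{lemma}

\begin{proof}
Let $v\in H^2(\R^3)$ with $v(0)=0$. Hardy's inequality, first on each ray from the origin and then in $\R^3$, gives
\[
\big\||x|^{-2}v\big\|_{L^2}\le2\big\||x|^{-1}\nabla v\big\|_{L^2}\le4\|D^2v\|_{L^2}.
\]
Hence $\||x|^{-1}v\|_{H^1}\lesssim\|v\|_{H^2}$. For almost every $y$ we apply this to
\[
v(x)=u(x+\theta y+z,y)-e^{-|x|}b(y).
\]
Since $e^{-|x|}\in H^2(\R^3)\subset L^\infty(\R^3)$, we have $\|v\|_{H^2}\lesssim\|u(\cdot,y)\|_{H^2}$. Integrating over $y$, we find $(u-e^{-d}b)/d\in\cH^1$. It therefore suffices to show that
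\[
J:=\cL^{-1}\Big(\frac{2e^{-d}b}{d}\Big)-\frac{e^{-d}b}{1+\theta}\in\cH^3 .
\]

With the convention $\hat f(\xi)=\int e^{-i\xi\cdot x}f(x)\,dx$, the transforms of $e^{-|x|}/|x|$ and $e^{-|x|}$ are $4\pi\jap\xi^{-2}$ and $8\pi\jap\xi^{-4}$. Writing $\zeta=\eta+\theta\xi$, we obtain
\[
\hat J(\xi,\eta)=\frac{8\pi e^{-i\xi\cdot z}}{1+\theta}\,\frac{\hat b(\zeta)}{\jap\xi^4}\;\frac{\theta\jap\xi^2-|\eta|^2}{\jap\xi^2+|\eta|^2}.
\]
The numerator of the last fraction equals $\theta+\zeta\cdot(\theta\xi-\eta)$. So this fraction is bounded in modulus by a constant times $\min\{1,\jap\zeta/\jap\xi\}$, and
\[
\|J\|_{\cH^3}^2\lesssim\iint\frac{|\hat b(\zeta)|^2}{\jap\xi^{2}}\min\Big\{1,\frac{\jap\zeta^2}{\jap\xi^2}\Big\}\,d\xi\,d\zeta\lesssim\int\jap\zeta\,|\hat b(\zeta)|^2\,d\zeta .
\]
The right side is finite, because the restriction of a function in $H^2(\R^6)$ to a three-dimensional affine subspace lies in $H^{1/2}$.
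\end{proof}

We now prove Theorem \ref{th:cusp}. Finite kinetic energy means that $\Phi\in H^1(\R^6)$. Then every $\psi_j$ is in $H^1(\R^3)$, and the kernel of the finite rank operator $\Lambda$ is in $H^1(\R^6)$. Since $\rho(x)=\int|\Phi(x,y)|^2dy$, Hardy's inequality shows that $\rho*|\cdot|^{-2}$ is bounded. Thus $U$ and $\nabla U$ are bounded. We rewrite \eqref{eq:EL} as
\begin{gather*}
\cL\Phi=\frac{2\Phi}{|x-y|}+\sum_{j=1}^K\frac{2Z_j\Phi}{|x-\bR_j|}+f,\\
f=\big(1+4\mu-2U(x)-2U(y)+2V(y)\big)\Phi+4\Lambda .
\end{gather*}
By Hardy's inequality $\cL\Phi\in L^2$, so $\Phi\in H^2(\R^6)$. Hardy's inequality in $y$ now gives $V(y)\nabla_x\Phi\in L^2$, so $f\in\cH^1$. Applying $\cL^{-1}$ and Lemma \ref{lem:cusp}, we obtain \eqref{eq:cusp} with $\Phi(y,y)$ in place of $a(y)$.

Finally, by orthonormality, $\sum_j\lambda_j\|\psi_j\|_{H^2}^2=\|\Phi\|_{\cH^2}^2<\infty$, and the first series in \eqref{eq:a} converges in $\cH^2$. Restriction to the diagonal is bounded from $\cH^2$ to $L^2(\R^3)$. Hence the second series, whose terms are non-negative, converges to $\Phi(y,y)$ in $L^2$ and almost everywhere. \qed

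\section{Proof of Theorem \ref{th:decay}: Exponential decay}\label{sec:decay}

For bounded real functions $f,g$ on $\R^3$, let
\[
\cB(f,g)=\iint f(x)g(y)|\Phi(x,y)|^2\,dx\,dy=\tr\big((\gamma^{1/4}f\gamma^{1/4})(\gamma^{1/4}g\gamma^{1/4})\big).
\]
The second expression shows that $\cB$ is symmetric and positive semidefinite. Since $\cB(1,f)=\int f\rho$ and $\cB(1,1)=N$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:CS}
\Big(\int f\rho\Big)^2\le N\,\cB(f,f).
\end{equation}

Choose $\varepsilon>0$ with $c:=-\frac14-2\mu-2\varepsilon-2\kappa^2>0$, and $r_0$ such that $V(x)\le\varepsilon$ for $|x|\ge r_0$. For $\ell>0$ let
\[
w(x)=\min\big\{(e^{\kappa|x|}-e^{\kappa r_0})_+,\ \ell\big\},\qquad W(x,y)=w(x)w(y).
\]
Then $w$ is bounded and Lipschitz, and $|\nabla w|^2\le2\kappa^2w^2+C$ with $C=2\kappa^2e^{2\kappa r_0}$. We test \eqref{eq:EL} against $W^2\Phi$, take real parts and integrate by parts. In the sense of quadratic forms, this gives
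\[
\langle W\Phi,(H-2\mu)W\Phi\rangle=\frac12\iint|\nabla W|^2|\Phi|^2\,dx\,dy+2\tr\big(w^2\gamma^{1/2}w^2\Lambda\big).
\]
The trace is non-positive, since $w^2\gamma^{1/2}w^2\ge0$ and $\Lambda\le0$. The first term on the right equals
\[
\cB(|\nabla w|^2,w^2)\le2\kappa^2\cB(w^2,w^2)+C\int w^2\rho .
\]
On the left we use $U\ge0$, $V\le\varepsilon$ on the support of $w$, and the hydrogen bound
\[
-\tfrac12\Delta_x-\tfrac12\Delta_y-|x-y|^{-1}\ge-\tfrac14 .
\]
They show that the left side is at least $(-\frac14-2\varepsilon-2\mu)\,\cB(w^2,w^2)$. Altogether,
\[
c\,\cB(w^2,w^2)\le C\int w^2\rho .
\]
By \eqref{eq:CS} this implies $\int w^2\rho\le CN/c$. The bound does not depend on $\ell$, and the theorem follows by monotone convergence. \qed

\section{Proof of Theorem \ref{th:mu}: Chemical potential}\label{sec:mu}

Since $\gamma$ has infinite rank, $\tau:=\tr(\gamma-\Pi)$ is positive and $\Pi$ has rank less than $N$. Since $\gamma$ is compact, $\|\gamma-\Pi\|<1$. We first check the familiar fact that $\mu$ is a slope of $\EM$:
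\begin{equation}\label{eq:slope}
\EM(N')\ge\EM(N)+\mu(N'-N)\qquad\text{for all }N'>0 .
\end{equation}
For small $t$ of either sign, $\gamma_t=\Pi+(1+t)^2(\gamma-\Pi)$ is a state of trace $N+(2t+t^2)\tau$. Its square root is $\gamma^{1/2}+t\Theta$ with $\Theta=\gamma^{1/2}-\Pi$. So $\cE(\gamma_t)$ is a polynomial in $t$. By \eqref{eq:EL} and $\Theta\Lambda=0$, its linear coefficient is $\langle\Theta,H\Phi\rangle=2\mu\tau$. Hence $\EM(N+s)\le\EM(N)+\mu s+O(s^2)$ for small $s$ of either sign. As $\EM$ is convex, \eqref{eq:slope} follows.

\emph{Case} (a). We use the trial state from \cite[Section 5]{FMNS}. Since $\Pi$ has rank less than $N$, there is a normalized $u\in H^1$ with $\Pi u=0$ and $\langle u,k_\gamma u\rangle<-1/8$. For $0<t\le1-\|\gamma-\Pi\|$, the operator $\gamma+t|u\rangle\langle u|$ is a state. The map $\gamma\mapsto X(\gamma^{1/2})$ is concave, homogeneous of degree one and non-negative, hence non-decreasing. So \eqref{eq:slope} gives
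\[
\mu t\le\cE\big(\gamma+t|u\rangle\langle u|\big)-\cE(\gamma)\le t\langle u,k_\gamma u\rangle+O(t^2),
\]
and $\mu<-1/8$.

\emph{Case} (b). By (F3), $\EM(Z)+Z/8<\cE(\gamma)+N/8=\EM(N)+N/8$. Together with \eqref{eq:slope} for $N'=Z$, this gives $\mu(Z-N)<-(Z-N)/8$. \qed

\section{Proof of Theorem \ref{th:main}: Eigenvalue asymptotics}\label{sec:main}

\subsection{Two lemmas on singular values}

For a compact operator $T$ with singular values $s_k(T)$, let $n(s,T)=\#\{k:s_k(T)>s\}$ and $\|T\|_{\fS_r}^r=\sum_ks_k(T)^r$. We use the standard inequalities \cite[Chapter 11]{BSbook}
\begin{gather}
n(s+t,S+T)\le n(s,S)+n(t,T),\qquad n(s,T)\le s^{-r}\|T\|_{\fS_r}^r,\label{eq:fan}\\
\Big\|\sum_jT_j\Big\|_{\fS_r}^r\le\sum_j\|T_j\|_{\fS_r}^r\qquad(0<r\le1).\label{eq:tri}
\end{gather}
Let $p=-i\nabla$ and $h>0$. For a scalar function $f$ and a matrix-valued function $b$ on $\R^3$, the latter acting by multiplication, Plancherel's theorem gives
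\begin{equation}\label{eq:HS}
\|f(hp)\,b\|_{\fS_2}=(2\pi h)^{-3/2}\|f\|_{L^2}\|b\|_{L^2}.
\end{equation}

Both lemmas below are classical, and we include their short proofs. The first is a lattice estimate of Birman and Solomyak \cite{BS77}. The second is a Szeg\H{o} limit theorem, proved by the method of moments as in \cite{KMS}. Let $Q_m$ be the unit cube centered at $m\in\Z^3$.

\begin{lemma}\label{lem:cubes}
For $0<r\le1$,
\[
\|f(p)\,b\|_{\fS_r}^r\le C_{r,q}\sum_m\|f\|_{L^2(Q_m)}^r\sum_{m'}\|b\|_{L^2(Q_{m'})}^r .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:tri}, and by translations in position and momentum, we may assume that $f$ and $b$ are supported in $Q_0$. Composed with the Fourier transform, $f(p)b$ has, up to a constant, the kernel
\[
f(\xi)e^{-i\xi\cdot x}b(x)=\sum_{\alpha\in\mathbb N_0^3}\frac{(-i)^{|\alpha|}}{\alpha!}\,\xi^\alpha f(\xi)\,x^\alpha b(x).
\]
The term with index $\alpha$ has rank at most $q$ and norm at most $\|f\|_{L^2}\|b\|_{L^2}/\alpha!$. Since $\sum_\alpha(\alpha!)^{-r}<\infty$, the claim follows from \eqref{eq:tri}.
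\end{proof}

\begin{lemma}\label{lem:szego}
Let $g,b\in L^2\cap L^\infty$ be non-negative, with $g$ scalar and $b$ matrix-valued, and let $b_1(x),\dots,b_q(x)$ be the eigenvalues of $b(x)$. Assume that $\{g=t\}$ is a null set for every $t>0$. Then for every $t>0$,
\[
\lim_{h\to0}h^3n\big(t,g(hp)\,b\big)=(2\pi)^{-3}\sum_{i=1}^q\big|\{(x,\xi):g(\xi)b_i(x)>t\}\big| .
\]
\end{lemma}

\begin{proof}
Put $G=g(hp)$ and $T=Gb$. The kernel of $G$ is $h^{-3}\check g((x-y)/h)$ with $\check g\in L^2$. By dominated convergence,
\[
h^3\|[G,b]\|_{\fS_2}^2=\int|\check g(z)|^2\,\|b(\cdot+hz)-b\|_{L^2}^2\,dz\to0 .
\]
Let $P_m=\cdots TT^*T$ be the alternating product of $m\ge1$ factors, so that $P_m^*P_m=(T^*T)^m$. It is a word with $m$ letters $G$ and $m$ letters $b$, and both operators are bounded uniformly in $h$. Reordering the letters gives $\|P_m-G^mb^m\|_{\fS_2}=o(h^{-3/2})$. By \eqref{eq:HS},
\[
h^3\sum_ks_k(T)^{2m}=h^3\|P_m\|_{\fS_2}^2\to(2\pi)^{-3}\sum_i\iint\big(g(\xi)b_i(x)\big)^{2m}\,dx\,d\xi .
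\]
Let $\sigma_h$ be the measure that puts mass $h^3s_k(T)^2$ at $s_k(T)^2$ for each $k$. Let $\sigma$ be the sum over $i$ of the images of $(2\pi)^{-3}(gb_i)^2\,dx\,d\xi$ under the maps $(gb_i)^2$. These are finite measures on a fixed compact interval, and we have shown that all moments of $\sigma_h$ converge to those of $\sigma$. By the Weierstrass theorem, $\sigma_h\to\sigma$ weakly. By our assumption on $g$, the measure $\sigma$ has no atom at $t^2$. We may therefore integrate the function $\lambda\mapsto\lambda^{-1}\one_{\{\lambda>t^2\}}$ and pass to the limit, which gives the claim.
\end{proof}

\subsection{Conclusion}

By Theorems \ref{th:decay} and \ref{th:mu}, $e^{2\kappa|x|}\rho\in L^1$ for some $0<\kappa\le1$. The kernel of $\jap p^{-4}$ is $e^{-|x-y|}/(8\pi)$, so Theorem \ref{th:cusp} says that
\begin{equation}\label{eq:dec}
\gamma^{1/2}=4\pi\jap p^{-4}a+F+R,\qquad\operatorname{rank}F\le qK,\qquad\jap p^3R\in\fS_2 .
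\end{equation}

\emph{Step 1: decay of $a$ and $R$.} We have $\|\Phi(\cdot,y)\|_{L^2}^2=\rho(y)$. The inequality $\|v\|_{L^\infty}\lesssim\|v\|_{L^2}^{1/4}\|v\|_{H^2}^{3/4}$ in $\R^3$ thus gives $|a(y)|^2\lesssim\rho(y)^{1/4}\|\Phi(\cdot,y)\|_{H^2}^{3/2}$. With $\nu=\kappa/4$, H\"older's inequality yields
\begin{equation}\label{eq:adecay}
\int e^{2\nu|y|}|a(y)|^2\,dy\lesssim\Big(\int e^{2\kappa|y|}\rho(y)\,dy\Big)^{1/4}\|\Phi\|_{\cH^2}^{3/2}<\infty .
\end{equation}
Next, $e^{\nu|x|}e^{-|x-y|}\le e^{-|x-y|/2}e^{\nu|y|}$. Hence $\Phi$ and the explicit terms in \eqref{eq:cusp} remain square integrable after multiplication by $e^{\nu|x|}$. Consequently $e^{\nu|x|}R\in\fS_2$.

We can already prove \eqref{eq:strict}. The last integral there is finite by \eqref{eq:adecay} and H\"older's inequality. Moreover $\tr_{\C^q}[a^{3/4}]\ge(\tr_{\C^q}a)^{3/4}$, and
\[
\tr_{\C^q}a-\rho=\sum_j(\lambda_j^{1/2}-\lambda_j)|\psi_j|^2\ge0 .
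\]
This function is positive on a set of positive measure, because some $\lambda_j$ lies in $(0,1)$.

\medskip
\emph{Step 2: $F+R$ is negligible.} For $L,\ell\ge1$ write
\[
R=\one_{\{|p|>L\}}R+\one_{\{|p|\le L\}}\one_{\{|x|>\ell\}}R+\one_{\{|p|\le L\}}\one_{\{|x|\le\ell\}}R .
\]
The first two terms have Hilbert--Schmidt norms $O(L^{-3})$ and $O(e^{-\nu\ell})$. For the third we use Lemma \ref{lem:cubes} with $r=1/24$ and the boundedness of $R$. By \eqref{eq:fan},
\[
n(3s,R)\lesssim s^{-2}L^{-6}+s^{-2}e^{-2\nu\ell}+s^{-1/24}L^3\ell^3 .
\]
For small $s$, the choice $L=s^{-2/9}$, $\ell=\nu^{-1}\log(1/s)$ makes the right side $O(s^{-17/24}\log^3(1/s))$. Since $17/24<3/4$ and $F$ has finite rank,
\begin{equation}\label{eq:negl}
n(s,F+R)=o(s^{-3/4})\qquad\text{as }s\to0 .
\end{equation}

\emph{Step 3: the Weyl law.} Fix $\delta>0$ and $0<\varepsilon<1/3$, and let
\[
g(\xi)=4\pi|\xi|^{-4}\one_{\{|\xi|>\delta\}},\qquad g_h(\xi)=4\pi(h^2+|\xi|^2)^{-2}\one_{\{|\xi|>\delta\}} .
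\]
Let $b=a\one_{\{|a|\le M\}}$, where $M\ge1/\delta$ is so large that $\|g\|_{L^2}\|a-b\|_{L^2}\le\delta$. By \eqref{eq:dec},
\[
h^{-4}\gamma^{1/2}=g(hp)\,b+T_1+T_2+h^{-4}(F+R),
\]
where
\[
T_1=4\pi h^{-4}\one_{\{|p|\le\delta/h\}}\jap p^{-4}a,\qquad T_2=(g_h-g)(hp)\,a+g(hp)\,(a-b).
\]
By Lemma \ref{lem:cubes} with $r=1/2$ and \eqref{eq:adecay},
\[
\|T_1\|_{\fS_{1/2}}^{1/2}\lesssim h^{-2}\sum_{|m|\le1+\delta/h}\jap m^{-2}\lesssim h^{-2}(1+\delta/h).
\]
Since $g_h\to g$ in $L^2$, \eqref{eq:HS} gives $\limsup_{h\to0}h^3\|T_2\|_{\fS_2}^2\le\delta^2$. Combining these bounds with \eqref{eq:fan} and \eqref{eq:negl}, we get
\begin{equation}\label{eq:err}
\limsup_{h\to0}h^3n\big(3\varepsilon,\,h^{-4}\gamma^{1/2}-g(hp)\,b\big)\le C\delta\varepsilon^{-1/2}+\delta^2\varepsilon^{-2},
\end{equation}
with $C$ independent of $\delta$ and $\varepsilon$.

By Lemma \ref{lem:szego}, $h^3n(t,g(hp)b)$ has a limit as $h\to0$. Let $a_i(x)$ be the eigenvalues of $a(x)$. As $\delta\to0$, this limit tends, by dominated convergence, to
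\[
\frac1{(2\pi)^3}\sum_{i=1}^q\big|\{(x,\xi):4\pi|\xi|^{-4}a_i(x)>t\}\big|=\frac{(4\pi)^{3/4}}{6\pi^2\,t^{3/4}}\int\tr_{\C^q}[a^{3/4}]\,dx=A_*t^{-3/4}.
\]
We now apply \eqref{eq:fan} and \eqref{eq:err} with $t=1\pm3\varepsilon$, and let first $h\to0$ and then $\delta\to0$. The result is
\[
\frac{A_*}{(1+3\varepsilon)^{3/4}}\le\liminf_{h\to0}h^3n(h^4,\gamma^{1/2})\le\limsup_{h\to0}h^3n(h^4,\gamma^{1/2})\le\frac{A_*}{(1-3\varepsilon)^{3/4}} .
\]
As $\varepsilon$ is arbitrary, $s^{3/4}\,\#\{k:\lambda_k^{1/2}>s\}\to A_*$ when $s\to0$. This is equivalent to \eqref{eq:main}, and Theorem \ref{th:main} is proved. \qed

\end{document}
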